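\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Exact solutions for the collapse of a dilaton field from regular
initial data in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct spherically symmetric solutions of the Einstein--dilaton
equations, with $N\ge3$ spatial and $d\ge0$ flat internal dimensions, that
describe collapse from smooth initial data. Unlike the solutions of Husain,
Martinez and N\'u\~nez, of Fonarev, and of Maki and Shiraishi, they have no
naked singularity. They are complete to the past, start without trapped
surfaces, and end in a spacelike singularity. Examples in elementary functions
are given for every $N$ and $d$.
\end{abstract}

\section{Introduction}
Few time-dependent inhomogeneous solutions of the Einstein equations with a
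scalar field are known exactly, and these few have become standard examples in
the study of horizons and singularities \cite{review}. One family begins with
the massless solution of Husain, Martinez and N\'u\~nez \cite{HMN}. Fonarev
\cite{Fon} added an exponential potential. Maki and Shiraishi \cite{MS} treated
this potential in arbitrary dimensions, with flat internal directions. More
recently the construction has been extended to axisymmetric and magnetized
configurations \cite{BA}.

These solutions inherit a timelike singularity from a static seed. It is
present at all times, so they do not evolve from regular data
\cite{MS,Maeda}. Maki and Shiraishi point out that this limits their use as
models of collapse.

Other known solutions avoid the difficulty only in part. The solution of
Roberts \cite{Rob} and its higher-dimensional versions \cite{Fro} are joined to
flat space along a null cone, across which they are not smooth. The solution of
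Zhang and L\"u \cite{ZL} needs a different, specially chosen potential.
Self-similar solutions with a regular centre have been studied by phase-plane
and numerical methods \cite{Chr,ZA}, and are known in closed form in three
spacetime dimensions \cite{Gar}. Afanasev and Katanaev \cite{AK} have recently
described black hole formation by a smooth explicit solution. It is
four-dimensional and conformally flat, requires a negative potential with one
particular exponent, and has a white hole singularity in its past.

We work with the action of \cite{MS},
\begin{equation}
I=\frac1{16\pi}\int d^Dx\sqrt{-g_D}\left[R_D-\frac4{D-2}(\nabla\phi)^2
-\Lambda e^{4a\phi/(D-2)}\right],
\label{action}
\end{equation}
where $D=1+N+d$, $N\ge3$, $d\ge0$ and $a>0$. We keep the separation of
variables used there, but allow a separation constant that vanishes in the
earlier solutions. This constant makes a regular centre possible. We obtain
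analytic inhomogeneous spacetimes that are complete to the past, have complete
Cauchy surfaces without trapped surfaces, and collapse to a spacelike
singularity. For every $N$ they exist in the following cases:
\begin{itemize}
\item $\Lambda=0$, for every $d$;
\item $\Lambda>0$, for $1<a^2<D-1$ if $d=0$ and for every $a>1$ if $d\ge1$;
\item $\Lambda<0$, for $a^2>D-1$ and every $d$.
\end{itemize}
The simplest ones have the $(N+1)$-dimensional Einstein-frame metric
\begin{equation}
g=e^{2\sigma(t)}(1+\rho^2)^{1/(N-1)}
\left[-(1+\rho^2)dt^2+d\rho^2+\rho^2d\Omega_{N-1}^2\right],
\label{simple}
\end{equation}
with $e^\sigma$ a power of a hyperbolic sine. This form occurs for $\Lambda=0$
whenever $d\ge1$, and for $\Lambda>0$ at one value of $a$ for each $N$ and $d$.
As far as we know, these are the first closed-form solutions of
(\ref{action}) with all the properties just listed. Our radial equations have
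appeared before in Riemannian geometry, as we explain at the end of section 2.

In section 2 we separate the field equations and solve the radial problem.
Sections 3 and 4 give the solutions for $\Lambda=0$ and $\Lambda\ne0$. Their
global structure is established in section 5. In section 6 we compute masses
and embed the massless solutions in asymptotically flat spacetimes.

\section{Separable solutions with a regular centre}
Put $p=N-1$ and write the $D$-dimensional metric as
\begin{equation}
ds^2=e^{-2d\beta/p}g+e^{2\beta}\sum_{i=1}^d dz_i^2 .
\label{KK}
\end{equation}
We regard the Einstein-frame metric $g$ as the physical one, and all geometric
statements refer to it. Introduce the two-component vectors
\begin{equation}
\Phi=\left(\frac{2\phi}{\sqrt{p(D-2)}},\frac{\sqrt{d(D-2)}}p\beta\right),
\qquad A=\frac{(a\sqrt p,\,-\sqrt d)}{\sqrt{D-2}} .
\label{Phi}
\end{equation}
For $d=0$ the second components are absent. The usual Kaluza--Klein reduction
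gives the Lagrangian $R_g-p|\nabla\Phi|^2-V$, with
$V=\Lambda e^{2A\cdot\Phi}$. The field equations are
\begin{equation}
R_{\mu\nu}=p\,\partial_\mu\Phi\cdot\partial_\nu\Phi+\frac Vp g_{\mu\nu},
\qquad \Box\Phi=\frac VpA .
\label{field}
\end{equation}

We look for solutions of the form
\begin{equation}
g=e^{2\sigma(t)}\left[e^{2\omega(x)}(-dt^2+dx^2)+r^2(x)d\Omega_p^2\right],
\qquad \Phi=\psi(t)+\chi(x),
\label{ansatz}
\end{equation}
which contains the ansatz of \cite{MS} after a change of the time and radial
coordinates. Define
\[
y=\omega',\qquad H=\frac{r'}r,\qquad K=\frac{e^{2\omega}}{r^2},\qquad
U=\frac1p e^{2\sigma+2\omega}V,
\]
with primes for $x$-derivatives and dots for $t$-derivatives. The $tt$, $tx$,
$xx$ and angular Einstein equations, and the scalar equation, read
\begin{align}
y'+pHy-N\ddot\sigma&=p|\dot\psi|^2-U,\label{tt}\\
\dot\sigma y&=\dot\psi\cdot\chi',\label{tx}\\
\ddot\sigma+p\dot\sigma^2-y'-p(H'+H^2-Hy)&=p|\chi'|^2+U,\label{xx}\\
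\ddot\sigma+p\dot\sigma^2+(p-1)K-H'-pH^2&=U,\label{ang}\\
\chi''+pH\chi'-\ddot\psi-p\dot\sigma\dot\psi&=AU .\label{sc}
\end{align}
As in \cite{MS}, we require $U$ to be independent of $x$. This is no
restriction when $\Lambda=0$. The centre $x=0$ is regular if $\omega$, $\chi$
and $r/x$ are smooth and even there, with $r'(0)=e^{\omega(0)}$. We absorb
constants so that $\omega(0)=0$ and $\chi(0)=0$.

\subsection*{The separation constant}
Equations (\ref{tt}) and (\ref{sc}) now separate:
\begin{equation}
(r^py)'=p\lambda r^p,\qquad (r^p\chi')'=Cr^p,\qquad
\ddot\psi+p\dot\sigma\dot\psi+AU=C,
\label{sep}
\end{equation}
where $\lambda$ and the vector $C$ are constant. The solutions of
\cite{HMN,Fon,MS} have $\lambda=0$ and $C=0$, with $y$ and $\chi'$ proportional
to $r^{-p}$. At a regular centre such terms are excluded, and we must have
\[
y=p\lambda\,\xi,\qquad \chi'=C\xi,\qquad \xi=r^{-p}\int_0^xr^p\,dx>0 .
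\]
Hence (\ref{tx}) becomes $p\lambda\dot\sigma=C\cdot\dot\psi$. If
$\Lambda\ne0$, the condition $U'=0$ also gives $A\cdot C=-p\lambda$.

Suppose that $\lambda=0$. The scalar product of the last equation in
(\ref{sep}) with $C$ then gives $|C|^2=0$. Thus $\omega$ and $\chi$ vanish,
and (\ref{xx}) makes $r''/r$ constant. We conclude that \emph{for $\lambda=0$
the only solutions with a regular centre are Friedmann universes}. The
singularity in the earlier inhomogeneous solutions is therefore unavoidable
at $\lambda=0$.

For $\lambda\ne0$ put $C=p\lambda B$ and $\ep=|B|^2$. Then
\begin{equation}
\chi=B\omega,\qquad \dot\sigma=B\cdot\dot\psi,\qquad
A\cdot B=-1\quad\mbox{if }\Lambda\ne0 .
\label{B}
\end{equation}
The remaining equations fall into two groups. The temporal group is
\begin{align}
\ddot\psi+p\dot\sigma\dot\psi&=p\lambda B-AU,\label{T1}\\
\ddot\sigma+p\dot\sigma^2&=p\ep\lambda+U,\label{T2}\\
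N\dot\sigma^2-|\dot\psi|^2-U&=(N\ep-1)\lambda,\label{T3}
\end{align}
where $U=\Lambda e^{2\sigma+2A\cdot\psi}/p$. Equation (\ref{T2}) is the scalar
product of (\ref{T1}) with $B$, and (\ref{T3}) is what remains of (\ref{tt}).
The difference $\mathcal C$ of the two sides of (\ref{T3}) obeys
$\dot{\mathcal C}=-2p\dot\sigma\mathcal C$, so (\ref{T3}) need only be imposed
at one instant. The radial group, from (\ref{sep}), (\ref{xx}) and
(\ref{ang}), is
\begin{align}
y'&=p(\lambda-Hy),\label{R1}\\
H'&=-H^2+2Hy-\ep y^2-(1-\ep)\lambda,\label{R2}\\
H'&=(p-1)K+p(\ep\lambda-H^2).\label{R3}
\end{align}
Conversely, (\ref{B})--(\ref{R3}) imply (\ref{tt})--(\ref{sc}).

The value $\ep=0$ gives a static metric of Wyman's type \cite{Wym}. From now on
we take $\ep>0$ and $\lambda>0$, and set
\[
q=\sqrt{\ep\lambda},\qquad \kappa=\frac1\ep-1,\qquad
\psi=\Phi_0+\frac\sigma\ep B+\psi_\perp,
\]
where $\Phi_0$ is constant and $B\cdot\psi_\perp=0$. The constraint
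(\ref{T3}) then takes the form
\begin{equation}
(p-\kappa)(\dot\sigma^2-q^2)=|\dot\psi_\perp|^2+U .
\label{con}
\end{equation}

\subsection*{The radial profile}
We next solve (\ref{R1})--(\ref{R3}) for arbitrary $\ep>0$. By rescaling $x$
and $r$ we may take $\lambda=1$ during the argument.

Near the centre write $H=1/x+xh$ and $y=xk$, where $h$ and $k$ are functions of
$s=x^2$. Equations (\ref{R1}) and (\ref{R2}) become
\[
2sk_s+Nk=p-pshk,\qquad 2sh_s+3h=2k-1+\ep+s(2hk-h^2-\ep k^2).
\]
For $c>0$ the bounded solution of $2sf_s+cf=F$ is
$f(s)=\int_0^1\theta^{c-1}F(\theta^2s)\,d\theta$. Convert both equations to
this integral form, and insert the first into the term $2k$ of the second.
Every term that contains an unknown then carries a factor $s$. The system is
therefore a contraction on a ball of bounded holomorphic functions on a small
disc. The same estimate gives uniqueness among bounded continuous solutions.
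It follows that $\omega$ and $r/x$ are analytic in $x^2$, and the metric is
analytic at the centre.

To verify (\ref{R3}), use (\ref{R2}) to write
\[
Q\equiv H'+p(H^2-\ep)=(p-1)H^2+2Hy-\ep y^2-1-(p-1)\ep .
\]
Differentiation gives $Q'=2(y-H)Q$. The function $K$ obeys the same equation,
and $Q/K\to p-1$ at the centre. Hence $Q=(p-1)K$, which is (\ref{R3}).

By (\ref{R3}), $H'>0$ wherever $H=\sqrt\ep$. Since $H$ starts at $+\infty$, it
stays above $\sqrt\ep$. Equation (\ref{R1}) then keeps $y$ in the interval
$(0,1/\sqrt\ep)$. Thus $K$ grows at most exponentially, and $H'\le(p-1)K$.
Nothing can diverge at finite $x>0$, so the solution exists for all $x$.

Let $\ep<1$. The function $z=\ln K$ satisfies $z'=2(y-H)$ and
\[
z''+pHz'=2p(1-\ep)-2(p-1)e^z .
\]
The energy $\frac12z'^2+2(p-1)e^z-2p(1-\ep)z$ has derivative $-pHz'^2\le0$.
Hence $z$ and $z'$ are bounded for $x\ge1$, and so is $H=y-z'/2$. By LaSalle's
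invariance principle, $y=H$ on the limit set of the orbit. Equating (\ref{R1})
and (\ref{R2}) there gives $(p+1-\ep)(H^2-1)=0$. Therefore $H$ and $y$ tend to
$1$.

If $\ep\ge1$, then $y<H$, so $K$ decreases to a limit $K_\infty$. By
(\ref{R3}), $H^2\to\ep+(p-1)K_\infty/p$. A positive $K_\infty$ would keep $H-y$
away from zero and so force $K\to0$. Hence $K_\infty=0$.

Restoring $\lambda$, we have shown that \emph{for all $\ep>0$ and $\lambda>0$
there is exactly one regular profile. It is analytic on $\mathbb R^N$ and has
$\omega\ge0$ and $H>q$. If $\ep\ge1$, then $H\to q$ at infinity. If $\ep<1$,
then}
\begin{equation}
H\to\sqrt\lambda,\qquad K\to\frac{p(1-\ep)\lambda}{p-1},\qquad
H_*\equiv\inf_{x>0}H>q .
\label{gap}
\end{equation}
In the latter case the metric $dx^2+K^{-1}d\Omega_p^2$ closes smoothly at the
centre and approaches a cylinder, so its curvature is not constant. Thus $g$ is
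not conformally flat, and in particular is not a Friedmann metric in unusual
coordinates.

In every dimension there are profiles that are elementary.

Case 1. $\ep=\nu^2/N^2$, where $\nu=\sqrt{3N-2}$. Choose $\lambda=N^2/p^2$, so
that $q=\nu/p$ and $\kappa=p(p-1)/\nu^2$. The profile is
\begin{equation}
e^\omega=\cosh^{N/p}x,\qquad r=\sinh x\,\cosh^{1/p}x .
\label{case1}
\end{equation}
Indeed, with $T=\tanh x$ we have $y=NT/p$, $H=T^{-1}+T/p$ and $K=T^{-2}$. Both
sides of (\ref{R1}) equal $N(1-T^2)/p$. Both sides of (\ref{R2}) and of
(\ref{R3}) equal $1-T^{-2}+(1-T^2)/p$. Note that $1/N<\ep<1$ for all $N\ge3$.
With $\rho=\sinh x$ the metric is (\ref{simple}).

Case 2. $\ep=4/(N-3)^2$, with $N\ge5$. Choose $\lambda=(p-2)^2/p^2$, so that
$q=2/p$ and $\kappa=p(p-4)/4$. The combination $j=H+\sqrt\ep\,y$ now satisfies
$j'=1-j^2$, so $j=\coth x$. Equation (\ref{R1}) becomes a linear equation for
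$f=r^p$, namely $(pf\coth x-f')'=2(p-2)f$. Substitution shows that the regular
solution is
\begin{equation}
r^p=(p-1)\sinh x\cosh x\int_0^x\frac{\sinh^{p-2}\theta}{\cosh^2\theta}\,d\theta,
\qquad e^\omega=\left(\frac{\sinh x}r\right)^{(p-2)/2}.
\label{case2}
\end{equation}
The integral is elementary for each $p$.

The radial equations have a history of their own. For $\ep=(m-1)/(m+N-2)$ with
integer $m\ge2$, they describe B\"ohm's Ricci-flat metrics on
$\mathbb R^N\times S^m$ \cite{Bohm}, and the use of a monotone quantity follows
his work. Non-integer $m$ corresponds to quasi-Einstein metrics \cite{Wink},
and $\ep=1$ to the Bryant soliton. Lorentzian continuations of B\"ohm metrics
were considered in \cite{GHP}. The pairs $(p,m)=(2,8)$, $(3,6)$, $(5,5)$,
$(6,3)$ and $(8,2)$ were integrated in \cite{GIM,DW}, and the Bryant soliton
with $N=5$ in \cite{BDW}. Cases 1 and 2 continue these examples to all $N$,
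where $m$ is in general not an integer.

\section{Solutions for a free dilaton field}
For $\Lambda=0$ the vector $B$ is arbitrary. With $Z=e^{p\sigma}$, equations
(\ref{T1}), (\ref{T2}) and (\ref{con}) give
\[
\ddot Z=p^2q^2Z,\qquad \dot\psi_\perp=\frac PZ,\qquad
(p-\kappa)(\dot Z^2-p^2q^2Z^2)=p^2|P|^2,
\]
where $P$ is a constant vector orthogonal to $B$. The choice $Z=e^{-pqt}$,
$P=0$ is self-similar. For $N=3$ it is the interior solution of \cite{Chr},
whose parameter is $k^2=1/\ep$. We are interested instead in
\begin{equation}
e^{p\sigma}=\sinh pq|t|,\qquad
\Phi=\Phi_0+B\left(\omega+\frac\sigma\ep\right)
+n\,\frac{\sqrt{p-\kappa}}p\ln\tanh\frac{pq|t|}2,
\label{massless}
\end{equation}
for $t<0$, where $n$ is a unit vector orthogonal to $B$. This solves the
equations whenever $\kappa\le p$, that is, $\ep\ge1/N$. If $\ep=1/N$ the last
term is absent.

For $d\ge1$ we may use Case 1, whatever the values of $N$ and $d$. Taking $B$
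along the first axis, we obtain the metric (\ref{simple}) with
\begin{align}
e^{\sigma}&=(\sinh\nu|t|)^{1/p},\nonumber\\
\phi&=\phi_0\pm\frac12\sqrt{\frac{D-2}p}
\left[\frac\nu2\ln(1+\rho^2)+\frac N\nu\ln\sinh\nu|t|\right],\label{free}\\
\beta&=\beta_0\pm\frac1\nu\sqrt{\frac{2Np}{d(D-2)}}\,
\ln\tanh\frac{\nu|t|}2 .\nonumber
\end{align}
The two signs are independent. Other directions of $B$ give a further
parameter.

For $d=0$ there is no $\psi_\perp$. A solution that is not self-similar must
then have $\ep=1/N$, and (\ref{con}) holds identically. We obtain the family
\begin{equation}
e^{p\sigma}=e^{-pqt}-\delta e^{pqt},\qquad
\phi=\phi_0\pm\frac p2\left(\frac\omega{\sqrt N}+\sqrt N\sigma\right),
\label{family}
\end{equation}
with real parameter $\delta$. For $\delta>0$ this is (\ref{massless}), up to a
time translation and a constant rescaling. For $D=10$ the profile belongs to
Case 2, and
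\begin{align}
ds^2&=(\sinh2|t|)^{1/4}\left[\frac{\sinh^6x}{r^6}(-dt^2+dx^2)
+r^2d\Omega_8^2\right],\nonumber\\
r^8&=7\sinh x\cosh x\left(\tfrac{15}8x-\tfrac12\sinh2x+\tfrac1{32}\sinh4x
-\tanh x\right),\label{ten}\\
\phi&=\phi_0\pm\left(4\ln\frac{\sinh x}r+\frac32\ln\sinh2|t|\right).\nonumber
\end{align}

\section{Solutions for a dilaton field with an exponential potential}
For $\Lambda\ne0$ we need $A\cdot B=-1$. First take $B=-A/|A|^2$ and
$\psi_\perp=0$, which is the only possibility when $d=0$. Then
\begin{equation}
\kappa=|A|^2-1=\frac{p(a^2-1)}{D-2},\qquad
p-\kappa=\frac{p(D-1-a^2)}{D-2},
\label{kappa}
\end{equation}
and the scalar fields are
\begin{equation}
\phi=\phi_0-\frac{ap}2(\sigma+\ep\omega),\qquad
\beta=\beta_0+\frac p{D-2}(\sigma+\ep\omega).
\end{equation}
Equation (\ref{T1}) reduces to (\ref{T2}), and
$U=\Lambda e^{2A\cdot\Phi_0}e^{-2\kappa\sigma}/p$.

For $a\ne1$ and $a^2\ne D-1$, equations (\ref{T2}) and (\ref{con}) are solved
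by
\begin{equation}
e^{\kappa\sigma}=
\begin{cases}
|\sinh\kappa qt|&\mbox{if }\Lambda(D-1-a^2)>0,\\
\cosh\kappa qt&\mbox{if }\Lambda(D-1-a^2)<0,
\end{cases}
\label{pot}
\end{equation}
provided that $|\Lambda|e^{2A\cdot\Phi_0}=p|p-\kappa|q^2$. For $a=1$,
$\dot\sigma$ is constant and
$\Lambda e^{2A\cdot\Phi_0}=p^2(\dot\sigma^2-q^2)$. For $a^2=D-1$ the constraint
has no solution with this choice of $B$.

In the first line of (\ref{pot}) the $D$-dimensional scale factor is
$|\sinh\kappa qt|^{1/(a^2-1)}$. It replaces the power $|t|^{1/(a^2-1)}$ of
conformal time found in \cite{MS}. The condition $a^2\ge(N-2)(d-1)$ required
there has no counterpart here.

The whole solution is elementary when
\begin{equation}
a^2=1+\frac{(D-2)(N-2)}{3N-2}\qquad\mbox{or}\qquad
a^2=1+\frac{(D-2)(N-5)}4,
\label{special}
\end{equation}
corresponding to Cases 1 and 2. The first value always satisfies
$1<a^2<D-1$. With $\Lambda>0$ it gives the metric (\ref{simple}) with
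\begin{equation}
e^\sigma=\left(\sinh\frac{(N-2)|t|}\nu\right)^{\nu^2/[(N-1)(N-2)]}
\label{potsimple}
\end{equation}
for every $N$ and $d$. In four dimensions, for instance, $a^2=9/7$ and
\begin{align}
ds^2&=\sinh^7\frac{|t|}{\sqrt7}\,\sqrt{1+\rho^2}
\left[-(1+\rho^2)dt^2+d\rho^2+\rho^2d\Omega_2^2\right],\nonumber\\
\phi&=\phi_0-\frac{3\sqrt7}2\ln\sinh\frac{|t|}{\sqrt7}
-\frac{\sqrt7}4\ln(1+\rho^2),\qquad \Lambda e^{2a\phi_0}=6 .
\end{align}
The second value in (\ref{special}) is the string coupling $a=1$ when $N=5$.

If $d\ge1$, $B$ may also have a component orthogonal to $A$, so that any
$\ep\ge|A|^{-2}$ is allowed. For every $a>1$ we can therefore choose
$1/N<\ep<1$. When $\Lambda>0$, arbitrary initial values of $\sigma$, $\psi$ and
$\dot\psi_\perp$ then determine a value $\dot\sigma<-q$ through (\ref{con}).
We do not integrate these solutions explicitly, but the next section covers
them as well.

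\section{The global structure of the solutions}
Put $v=-\dot\sigma$. We call a solution \emph{collapsing} if $0<\ep<1$, if
$v>q$ at some instant, and if either $\Lambda\ge0$ or $\psi_\perp$ is constant.
The class contains (\ref{massless}) with $\ep<1$, the first line of (\ref{pot})
with $a>1$ and $t<0$, and the solutions just described. It thus covers all the
cases listed in the introduction. For $\Lambda\ge0$ the dominant energy
condition holds.

Equations (\ref{T2}) and (\ref{con}) give
\[
\dot v=p(v^2-q^2)-U=\kappa(v^2-q^2)+|\dot\psi_\perp|^2 .
\]
Every collapsing solution therefore obeys
\begin{equation}
\kappa(v^2-q^2)\le\dot v\le k_+(v^2-q^2),\qquad k_+=\max(p,\kappa),
\label{ineq}
\end{equation}
with $\kappa>0$. By (\ref{con}) and our assumptions, $\dot\psi$ is bounded as
long as $v$ is, so the solution continues until $v$ diverges. It follows from
(\ref{ineq}) that $v$ increases from $q$ at $t=-\infty$ to $+\infty$ at a
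finite time, which we call $t=0$. Integrating $\dot v\le k_+v^2$ gives
$v\ge1/(k_+|t|)$, so $\sigma\to-\infty$ as $t\to0$.

The spacetime is $(-\infty,0)\times\mathbb R^N$. It is conformal to
$-dt^2+dx^2+K^{-1}d\Omega_p^2$, whose spatial part is complete. Each slice of
constant $t$ is thus a Cauchy surface. The slices are also complete in the
metric $g$, because $\omega\ge0$.

Consider a causal geodesic with affine parameter $\tau$ and tangent of squared
norm $-b\le0$. Since $\mathcal L_{\partial_t}g=2\dot\sigma g$, the quantity
$E=e^{2\sigma+2\omega}dt/d\tau$ satisfies $dE/d\tau=b\dot\sigma$. Towards the
past $\dot\sigma$ is bounded, while $\sigma$ and $\omega$ are bounded below.
Hence $dt/d\tau$ is bounded on finite intervals of $\tau$. By causality the
geodesic and its tangent stay in a compact set on such intervals. Every causal
geodesic is therefore complete to the past.

The area radius $R=e^\sigma r$ satisfies
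\begin{equation}
(\partial_t\pm\partial_x)\ln R=-v\pm H .
\end{equation}
The ingoing expansion is always negative, and a sphere is trapped exactly when
$v>H$. By (\ref{gap}) there is a finite time $t_*<0$ with $v(t_*)=H_*$. For
$t<t_*$ all spheres have positive outgoing expansion. These slices contain no
other closed trapped or marginally trapped surface either. Indeed, at its point
of largest $x$ a closed hypersurface of the slice touches a sphere from within,
and its outgoing expansion there is at least that of the sphere. Later, each
sphere becomes trapped at the unique time at which $v(t)=H(x)$, and it remains
trapped.

Finally,
\[
|\nabla\Phi|^2=e^{-2\sigma-2\omega}
\left(\ep y^2-\frac{v^2}\ep-|\dot\psi_\perp|^2\right)\to-\infty
\]
as $t\to0$, uniformly for bounded $x$. By (\ref{field}), $V/p$ is an eigenvalue
of the Ricci tensor and $p|\nabla\Phi|^2=R_g-(N+1)V/p$. Hence the Ricci
eigenvalues are unbounded in this limit. Every future-inextendible causal curve
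approaches $t=0$ at bounded $x$ and within finite proper time.

We have proved that \emph{every collapsing solution is analytic, globally
hyperbolic and causally geodesically complete to the past. Its slices $t<t_*$
are complete and contain no trapped surfaces. Trapped spheres form later, and
the entire future boundary is a spacelike curvature singularity, which no
observer in the spacetime can see.}

The restriction $a>1$ cannot be removed for $\lambda>0$ and $\Lambda>0$. If
$a\le1$, then $\ep\ge|A|^{-2}\ge1$, so $H\to q$, whereas (\ref{con}) gives
$|v|>q$. Every slice then contains trapped or anti-trapped spheres, although
the centre is still regular.

The solutions with a hyperbolic cosine behave differently. These are
(\ref{family}) with $\delta<0$, and the second line of (\ref{pot}) with $a>1$.
They have $|v|<q<H$, so no sphere is ever trapped. The geodesic argument above
applies in both time directions, and they describe a causally geodesically
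complete bounce.

For the metric (\ref{simple}) the apparent horizon is explicit. Here
$v=q\coth k_0q|t|$, where $k_0=p$ for (\ref{free}) and $k_0=\kappa$ for
(\ref{potsimple}). The horizon is the curve
\begin{equation}
\nu\coth k_0q|t|=p\coth x+\tanh x .
\label{AH}
\end{equation}
It enters from infinity at the time given by $\coth k_0q|t_*|=N/\nu$, and
reaches the centre at $t=0$. Using (\ref{R3}), its slope is
\begin{equation}
\left|\frac{dt}{dx}\right|=\frac{|H'|}{k_0(H^2-q^2)}
=\frac p{k_0}\,\frac w{w+p-1},\qquad
w=(1-T^2)\left(1-\frac{T^2}p\right).
\end{equation}
This decreases from $1/k_0$ at the centre to zero. The horizon is therefore
spacelike everywhere for the free field, and also for (\ref{potsimple}) when
$N\ge6$. For (\ref{potsimple}) with $N\le5$ it is timelike near the centre and
spacelike farther out.

\section{Masses and asymptotically flat initial data}
The Misner--Sharp mass, per unit internal volume, is
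\begin{equation}
M=\frac{p\,\Omega_p}{16\pi}\,\mu,\qquad
\mu=R^{p-1}(1-|\nabla R|^2)=R^{p-1}\,\frac{K+v^2-H^2}K,
\end{equation}
where $\Omega_p$ is the area of the unit sphere. In Case 1,
\[
\mu=R^{p-1}T^2\left(v^2-\frac{2p+T^2}{p^2}\right).
\]
This is positive for $x>0$, because $v^2>(3p+1)/p^2$, and vanishes like $R^N$
at the centre. On the apparent horizon $\mu=R^{p-1}$. For the free field
(\ref{free}), equation (\ref{AH}) gives
\begin{equation}
M_{AH}=\frac{p\,\Omega_p}{16\pi}
\left[\frac{\nu\rho^N(1+\rho^2)}
{\sqrt{p^2+(p-1)(2p+1)\rho^2+p(p-1)\rho^4}}\right]^{(p-1)/p}.
\end{equation}

The family (\ref{family}) passes from a bounce, through a self-similar solution
at $\delta=0$, to collapse. For $\delta>0$ the apparent horizon has
$R^p=2\sqrt\delta\,q\,r^p/\sqrt{H^2-q^2}$. At fixed $x$ it follows that
\begin{equation}
M_{AH}\propto\delta^{(N-2)/(2N-2)} .
\end{equation}
This resembles the transition in the Roberts solution \cite{crit}, but here
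every member of the family is smooth. The exponent is a property of this
family and should not be identified with Choptuik's \cite{Chop}.

The total mass of our solutions is infinite. For $\Lambda=0$, however, they can
be truncated. Fix a collapsing solution, a time $t_0<t_*$ and any $X>0$. On the
slice $t=t_0$ use $R$ as radial coordinate. Let $\Pi$ and $u$ be the unit
normal derivatives of $\Phi$ and $R$. Spherical initial data have the metric
\[
\frac{dR^2}{u^2+1-\mu R^{1-p}}+R^2d\Omega_p^2,
\]
and angular extrinsic curvature $u/R$. The momentum constraint fixes the radial
extrinsic curvature to be $u_R+R\,\Pi\cdot\Phi_R$. The Hamiltonian constraint
is then the linear equation
\begin{equation}
\mu_R=R^p\left[|\Pi-u\Phi_R|^2+(1-\mu R^{1-p})|\Phi_R|^2\right].
\label{ham}
\end{equation}
Thus $u$, $\Pi$ and $\Phi$ may be chosen freely as long as $\mu<R^{p-1}$. This
inequality says that the spheres are neither trapped nor anti-trapped, and it
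holds on our slice.

Keep the data unchanged up to the radius $R_1$ of the sphere $x=X+|t_0|$.
Multiply $\Pi$ and $\Phi_R$ by a smooth cutoff that falls from $1$ to $0$ on
$[R_1,R_1+\eta]$, and solve (\ref{ham}). Its coefficients are bounded
independently of $\eta$, so $\mu$ changes by $O(\eta)$ across the shell. For
small $\eta$ the inequality $\mu<R^{p-1}$ persists. Beyond the shell $\mu$ is a
positive constant for any choice of $u$, and we cut $u$ off to zero as well.

The resulting data on $\mathbb R^N$ are smooth and contain no trapped surfaces.
Outside a ball they are Schwarzschild--Tangherlini data with constant $\Phi$.
By uniqueness in the domain of dependence \cite{CBG}, their maximal development
contains the region $t_0\le t<0$, $x<X+|t|$ of the exact solution. The causal
future of any point with $x+|t|<X$ stays in this region and ends on the
singularity. Outgoing rays from the distant Schwarzschild region, on the other
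hand, reach infinity.

Hence \emph{every collapsing solution with $\Lambda=0$, including (\ref{free})
and (\ref{ten}), describes exactly the central part of a black hole that forms
from smooth, asymptotically flat data without trapped surfaces}. The exact
region contains any prescribed bounded portion of the singularity.

\section{Conclusion}
The naked singularity of the known separable dilaton solutions is forced by the
vanishing of one separation constant. Taking this constant positive gives
solutions of the same action with a regular centre. For $\Lambda=0$, and for
the ranges of $a$ listed in the introduction, they describe collapse from
smooth untrapped data to a spacelike singularity. Elementary examples exist for
every $N$ and $d$.

Several questions remain. Outside Cases 1 and 2 the radial profile is
determined by a planar autonomous system, and we have no closed form for it.
This applies in particular to a single free field in four dimensions. The
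collapsing solutions are not asymptotically Friedmann, in contrast to those of
\cite{HMN,Fon,MS}. We have not studied their stability or the global behaviour
of the branch $\lambda<0$.

\end{document}
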